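\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GRA}{\mathrm{GRA}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Nexp}{\textsc{NexpTime}}
\newcommand{\ol}{\overline}

\title{Ordered logic with swap and equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the complexity of ordered logic extended with swap, equality and one-dimensional intersection, whose decidability was left open by Jaakkola. Its satisfiability problem is $4$-\Nexp-complete, while its finite satisfiability problem is undecidable. We also give the exact complexity of both problems for every bound $a\geq 2$ on the arity of the vocabulary.
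\end{abstract}

\section{Introduction}

In ordered logic, introduced by Herzig \cite{Her}, the arguments of an atom appear in the order in which they were quantified. Two small relaxations suggest themselves: one may allow the last two variables to be swapped, and one may allow them to be tested for equality. Together they make it possible to count. For instance, with the help of an auxiliary ternary symbol one can express
\[\forall x\forall y\forall z\,(R(x,y)\land R(x,z)\to y=z),\]
and the same can be done relative to any tuple of previously quantified variables.

Jaakkola \cite{Jaa} classified extensions of ordered logic within the algebraic framework of \cite{JK}. He proved that satisfiability is \textsc{Pspace}-complete with equality and \Nexp-complete with swap. It is also \Nexp-complete when either operator is combined with the one-dimensional intersection, which gives access to unary properties of the last variable. One entry of the classification was left undetermined. For the logic with all three operators he established \Nexp-hardness and the failure of the finite model property, and asked whether it is decidable. As far as we know, this question has remained open. In particular, the logic is not covered by the later adjacent fragment \cite{BKP}, which has the finite model property.

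We will show that the logic is decidable, and in fact $4$-\Nexp-complete, but that it is undecidable over finite models. Both results hold with or without the one-dimensional intersection. The two phenomena begin at different arities. Finite satisfiability becomes undecidable at arity four, where satisfiability is only $2$-\Nexp-complete. At arity five the complexity of satisfiability rises by two exponentials, and after that it does not rise again.

The idea behind the decidability proof is to regard a model as a family of edge-colored graphs, where the degrees of a vertex in one graph prescribe the numbers of vertices in the next. Such families can encode arbitrary Diophantine equations. However, if the numbers involved are separated by a wide enough gap, then all those above the gap can be made infinite. We prove that a polynomial gap is always enough, and this gives an elementary bound that does not depend on the arity.

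We draw on several ideas from the study of two-variable logics. These include kings and courts \cite{GKV}, small substructures \cite{KO}, and the analysis of counting quantifiers by linear equations \cite{GOR97,PH05,PH10}. The undecidability proof follows the approach used for two-variable logics with built-in cardinality comparisons \cite{GOR99,BOPT}. In our setting the comparisons first have to be defined.

\section{Algebraic presentation of the logics}

We recall the operators of \cite{Jaa}. Vocabularies are relational, and $A$ denotes the non-empty domain of a model $\mathfrak A$. For a set $\mathcal F$ of operators, the \textbf{terms} of $\GRA(\mathcal F)$ are built from relation symbols and the $0$-ary terms $\bot,\top$ using the operators in $\mathcal F$. A $k$-ary term defines a subset of $A^k$. For $X\subseteq A^k$ and $Y\subseteq A^\ell$ the operators act as follows.

\begin{enumerate}
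\item[$\neg$)] The \textbf{complement} $\neg X$ is $A^k\setminus X$.
\item[$\cap$)] For $k=\ell$, the \textbf{intersection} $X\cap Y$ has its usual meaning.
\item[$\exists$)] For $k\geq1$, the \textbf{projection} $\exists X$ deletes the last coordinate of each tuple.
\item[$s$)] For $k\geq2$, the \textbf{swap} $sX$ exchanges the last two coordinates of each tuple.
\item[$E$)] For $k\geq2$, the \textbf{equality} operator keeps in $EX$ the tuples of $X$ whose last two coordinates are equal.
\item[$C$)] For $k\geq\ell=1$, the \textbf{one-dimensional intersection} $C(X,Y)=C(Y,X)$ keeps the tuples of $X$ whose last coordinate lies in $Y$.
\end{enumerate}

On other arities the unary operators act as the identity and the binary ones return $\bot$. Such applications can be removed at once, so we assume that they do not occur. We use $\cup$ and $\forall$ as the usual abbreviations. In the length $|\cT|$ of a term, a $k$-ary relation symbol counts as $k$ letters.

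A term is (\textbf{finitely}) \textbf{satisfiable} if it defines a non-empty relation in some (finite) model. By prefixing projections we may restrict attention to $0$-ary terms. Since terms translate into first-order logic, we may also restrict attention to countable models. We write $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-\Nexp{} is nondeterministic time $\exp_k(n^{O(1)})$.

\section{The fragments and their complexities}

The following is our main result. The row for arity two is known, as the logic is then contained in two-variable logic \cite{GKV,Jaa}.

\begin{theorem}\label{main}
For both $\GRA(s,E,\neg,C,\cap,\exists)$ and $\GRA(s,E,\neg,\cap,\exists)$, satisfiability is $4$-\Nexp-complete and finite satisfiability is $\Sigma^0_1$-complete. Under a bound on the arity of the relation symbols, the two problems are complete for the classes in Table \ref{results}.
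\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Bound on the arity & Satisfiability & Finite satisfiability\\
\hline
$2$ & \Nexp & \Nexp\\
$3$ & $2$-\Nexp & $2$-\Nexp\\
$4$ & $2$-\Nexp & $\Sigma^0_1$\\
any $a\geq5$, or none & $4$-\Nexp & $\Sigma^0_1$\\
\hline
\end{tabular}
\caption{Ordered logic with swap and equality.}\label{results}
\end{table}

The upper bounds are Theorems \ref{upper}, \ref{upperthree} and \ref{upperfour}, membership in $\Sigma^0_1$ being obvious. The lower bounds are Theorems \ref{finite}, \ref{lowerthree} and \ref{lowerfive}.

Two further operators studied in \cite{Jaa} are the cyclic permutation $p$ of all coordinates and the suffix intersection $\dot\cap$, which intersects relations of any arities after aligning their last coordinates. Note that $\cap$ and $C$ are special cases of $\dot\cap$. Theorem \ref{main} supplies the third case of the following classification. The other cases are recorded in \cite{Jaa}, where the second is derived from results on fluted logic \cite{PST,PT}.

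\begin{corollary}
Let $\{\neg,\cap,\exists\}\subseteq\mathcal F\subseteq\{p,s,E,\neg,C,\cap,\dot\cap,\exists\}$. Satisfiability for $\GRA(\mathcal F)$ is complete for the first class in the following list whose condition holds.
\begin{enumerate}
\item $\Pi^0_1$, if $p\in\mathcal F$ or $\{s,\dot\cap\}\subseteq\mathcal F$.
\item \textsc{Tower}, if $\dot\cap\in\mathcal F$.
\item $4$-\Nexp, if $\{s,E\}\subseteq\mathcal F$.
\item \Nexp, if $s\in\mathcal F$ or $C\in\mathcal F$.
\item \textsc{Pspace}, otherwise.
\end{enumerate}
\end{corollary}

From now on $\cL$ denotes $\GRA(s,E,\neg,\cap,\exists)$, and $\cL_a$ its restriction to symbols of arity at most $a$. It is enough to study these logics. To see this, we introduce the \textbf{padding} operator $X^+=X\times A$.

\begin{lemma}\label{padding}
Let $\cT$ be a $0$-ary term built with $s,E,\neg,C,\cap,\exists$ and padding, whose subterms have arity at most $a$. One can compute in polynomial time a term $\cT'\in\cL_a$ such that the models of $\cT$ are exactly the reducts of the models of $\cT'$.
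\end{lemma}
\begin{proof}
If $\mathcal S$ is $k$-ary and $\cP$ is unary, then $C(\mathcal S,\cP)$ is equivalent to $\mathcal S\cap\cP_k$, where $\cP_1=\cP$ and $\cP_{j+1}=s(\cP_j^+)$. This removes $C$. Next, repeatedly replace an innermost subterm $\cP^+$, with $\cP$ of arity $k$, by a fresh $(k+1)$-ary symbol $Q$, and add the conjunct $\forall^k((\neg\cP\cup\forall Q)\cap(\cP\cup\forall\neg Q))$.
\end{proof}

\section{Tables and graphs}

In this section we turn satisfiability into a problem about degrees in graphs. Until the end of Section \ref{small}, fix $a\geq2$ and a $0$-ary term $\cT\in\cL_a$, and let $n=\max(|\cT|,a)$. We use a variant of the tables of \cite{Jaa}.

\begin{definition}
For $0\leq k\leq a$, a \textbf{$k$-table} is a triple $(t,t',\sigma)$, where $t,t'$ are sets of $k$-ary subterms of $\cT$ and $\sigma\in\{-1,0,1\}$. We require that $\sigma=0$ if $k<2$, and that $t=t'$ if $\sigma=0$. The following must hold for the $k$-ary subterms, and also with $t$ and $t'$ exchanged.
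\begin{enumerate}
\item Membership in $t$ respects $\bot,\top,\neg$ and $\cap$.
\item $s\cP\in t$ iff $\cP\in t'$.
\item $E\cP\in t$ iff $\cP\in t$ and $\sigma=0$.
\end{enumerate}
The table \textbf{contains} the members of $t$. It is \textbf{diagonal} if $\sigma=0$. Its \textbf{inverse} is $(t,t',\sigma)^{-1}=(t',t,-\sigma)$.
\end{definition}

Let $\Lambda$ be the disjoint union of the sets of $k$-tables, and let $T=|\Lambda|$, so that $T=2^{O(n)}$. Non-diagonal tables are called \textbf{colors}, and $\Gamma$ is the set of colors. The sign ensures that no color is its own inverse (a similar device is used in \cite{BLPT}).

Let $\Ninf=\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$. A \textbf{vector} is a function $\Lambda\to\Ninf$, and $\mathbf 1_\lambda$ is the unit vector at $\lambda$. Operations on vectors are pointwise. A vector \textbf{fits} a $k$-table $\lambda$ if its support consists of $(k+1)$-tables and, for every $k$-ary subterm $\exists\cP$, the table $\lambda$ contains $\exists\cP$ iff some table in the support contains $\cP$. A vector is \textbf{accepting} if it fits a $0$-table containing $\cT$. Both properties depend only on the support.

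A \textbf{graph} consists of a non-empty countable set of vertices, a label $\lambda_v\in\Lambda$ for each vertex $v$, and colors $\chi(u,v)=\chi(v,u)^{-1}$ for all distinct $u,v$. We let $\deg_u(\gamma)$ be the number of $v\neq u$ with $\chi(u,v)=\gamma$. The \textbf{census} of the graph is the vector that counts the vertices of each label. A \textbf{profile} is a pair $(\lambda,d)$, where $\lambda\in\Lambda$ and $d$ is a vector supported in $\Gamma$. For a set $S$ of profiles, an \textbf{$S$-graph} is a graph in which $(\lambda_v,\deg_v)\in S$ for all $v$. We write $\Spec(S)$ for the set of censuses of $S$-graphs.

Let $Z_{a-1}$ be the set of all vectors. For $k=a-1,\dots,1$ we define the following sets.
\begin{enumerate}
\item $S_k$ is the set of profiles $(\lambda,d)$ such that $\lambda$ is a $k$-table and, for some diagonal table $\delta$, the vector $d+\mathbf 1_\delta$ belongs to $Z_k$ and fits $\lambda$.
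\item $Z_{k-1}=\Spec(S_k)$.
\end{enumerate}

\begin{lemma}\label{graphs}
The term $\cT$ is satisfiable iff $Z_0$ contains an accepting vector. It is finitely satisfiable iff $Z_0$ contains an accepting vector with finite entries.
\end{lemma}
\begin{proof}
Take a countable model of $\cT$ and order its domain linearly. Each tuple $\ol u$ of length $k\leq a$ has a table $tp(\ol u)$. It records the subterms true of $\ol u$, those true after a swap, and the order of the last two coordinates. For $k<a$, let $z_{\ol u}$ count the tables $tp(\ol uv)$ for $v\in A$. This vector fits $tp(\ol u)$. For $k\leq a-2$ it is the census of the graph on $A$ given by $\lambda_v=tp(\ol uv)$ and $\chi(v,w)=tp(\ol uvw)$, in which
\[\deg_v+\mathbf 1_{tp(\ol uvv)}=z_{\ol uv}.\]
By downward induction $z_{\ol u}\in Z_k$. The empty tuple gives an accepting vector whose entries sum to $|A|$.

Conversely, let $z\in Z_0$ fit a $0$-table containing $\cT$, and assign this table to the empty tuple. Take a set $A$ and assign $1$-tables to its elements so that they are counted by $z$. Suppose that $\ol u\in A^k$, where $k\leq a-2$, and that the tuples $\ol uv$ have received tables which are counted by a vector in $Z_k$. Choose an $S_{k+1}$-graph with this census, and identify its vertices with $A$ so that $\lambda_v$ is the table of $\ol uv$. Assign $\chi(v,w)$ to $\ol uvw$ for $v\neq w$. To $\ol uvv$ assign a table $\delta$ that witnesses $(\lambda_v,\deg_v)\in S_{k+1}$. The extensions of $\ol uv$ are now counted by a vector in $Z_{k+1}$ that fits its table, so we can continue.

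Every tuple of length at most $a$ receives exactly one table. For tuples of length at least two, swapping inverts the table, and the table is diagonal iff the last two coordinates agree. Interpret each relation symbol as the set of tuples whose table contains it. By induction on subterms, a tuple satisfies a subterm iff its table contains it. Thus we have a model of $\cT$ with domain $A$.
\end{proof}

\section{Decidability of the full logic}

Our goal is to show that the finite entries of the relevant vectors can be bounded. We begin with finite descriptions of possibly infinite graphs.

\begin{definition}
Consider disjoint finite sets $W$ and $R$, not both empty, a profile $(\lambda_x,D_x)\in S$ for each $x\in W\cup R$, and colors $\chi(x,y)=\chi(y,x)^{-1}$ for all distinct $x,y$ that are not both in $R$. Put
\[d_x(\gamma)=|\{w\in W\setminus\{x\}\mid\chi(x,w)=\gamma\}|,\qquad H_x=\{\gamma\mid D_x(\gamma)=\infty\}.\]
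We say that $x$ \textbf{lacks} $\gamma$ if $d_x(\gamma)<D_x(\gamma)$. Let $\Phi$ be the set of colors lacked by some member of $R$. These data form an \textbf{$S$-template} if the following hold.
\begin{enumerate}
\item[(T1)] $d_x\leq D_x$ for all $x$, and $\chi(w,r)\in H_w$ for all $w\in W$ and $r\in R$.
\item[(T2)] $H_r\cap H_{r'}^{-1}\neq\varnothing$ for all $r,r'\in R$, including $r=r'$.
\item[(T3)] $\Phi=\Phi^{-1}$.
\item[(T4)] If $w\in W$ lacks $\gamma$, then (a) there are $w'\in W$ and $r\in R$ with $\gamma\in H_w\subseteq H_{w'}$ and $\chi(w',r)=\gamma$, or (b) $H_w\cup\{\gamma\}\subseteq\Phi$.
\end{enumerate}
The \textbf{census} of the template is $\sum_{w\in W}\mathbf 1_{\lambda_w}+\sum_{r\in R}\infty\cdot\mathbf 1_{\lambda_r}$. Its \textbf{size} is the maximum of $|W\cup R|$ and the finite entries of the vectors $D_x$.
\end{definition}

\begin{lemma}\label{template}
The census of an $S$-template belongs to $\Spec(S)$.
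\end{lemma}
\begin{proof}
If $R=\varnothing$, then $d_w=D_w$ for all $w$ by (T1) and (T4), and we are done. Otherwise we start from $W$ and add copies of members of $R$ one at a time. A copy of $r$ has label $\lambda_r$ and target degree $D_r$. At any stage, a vertex lacks a color if its current degree in that color is below the target. We maintain two conditions: no degree exceeds its target, and copies lack only colors in $\Phi$.

A \emph{basic step} adds a copy $u$ of some $r$. We join $u$ to $W$ in the same way as $r$, and for each earlier copy $u'$ of any $r'$ we choose $\chi(u,u')\in H_r\cap H_{r'}^{-1}$. By (T1) and (T2) this is possible and preserves both conditions.

If a vertex $x$ currently lacks $\gamma$, we can give it a new edge of color $\gamma$ as follows.

Suppose first that $x$ is a copy, or that $x\in W$ and (T4b) holds. Then $\gamma\in\Phi$, so some $r\in R$ lacks $\gamma^{-1}$. Perform a basic step for $r$, except that $\chi(x,u)=\gamma$. No target is exceeded. If $x\in W$, then $u$ may now lack the color $\chi(r,x)$, but this color lies in $H_x^{-1}\subseteq\Phi$.

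Suppose then that $x\in W$ and (T4a) holds with $w'$ and $r$. Perform a basic step for $r$, but exchange the colors of $(x,u)$ and $(w',u)$. The exchange does not affect the degrees of $u$. The vertex $x$ receives $\gamma\in H_x$, and $w'$ receives $\chi(x,r)\in H_x\subseteq H_{w'}$.

Schedule the steps so that each $r$ is copied infinitely often, and each pair of a vertex and a color is considered infinitely often. In the limit every degree equals its target.
\end{proof}

We will use two counting observations. Here and below, a superscript on a function denotes iteration.
\begin{enumerate}
\item[(O1)] Let $g$ be non-decreasing with $g(x)\geq x$. Given $j$ members of $\Ninf$ and $x_0\geq1$, there is $x\in\{x_0,g(x_0),\dots,g^j(x_0)\}$ such that none of them lies in $(x,g(x)]$. Indeed, these $j+1$ intervals are disjoint.
\item[(O2)] Let $X,Y$ be sets of $2j+2$ vertices of a directed graph, all of out-degree at most $j$. Then some distinct $u\in X$ and $v\in Y$ have no arc between them in either direction. Indeed, there are at least $(2j+2)(2j+1)$ pairs with $u\neq v$, and the arcs exclude at most $2j(2j+2)$.
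\end{enumerate}

\begin{definition}
A vector $z$ has an \textbf{$f$-gap} at $m\geq1$ if it has no entry in $(m,f(m)]$. Let $z^{[m]}$ be obtained from $z$ by replacing every entry greater than $m$ with $\infty$. A set $Z$ of vectors is \textbf{$f$-closed} if $z^{[m]}\in Z$ whenever $z\in Z$ has an $f$-gap at $m$. A set $S$ of profiles is $f$-closed if each set $\{d\mid(\lambda,d)\in S\}$ is.
\end{definition}

Since $m\geq1$, this operation preserves supports and entries equal to $1$. Hence if $Z_k$ is $f$-closed, then so is $S_k$. The next lemma, which is the core of the argument, takes us from $S_k$ to $Z_{k-1}$.

\begin{lemma}\label{gap}
Let $S$ be $f$-closed, where $f(m)=\kappa m^e$ for integers $\kappa\geq2$ and $e\geq1$. Put
\[b=13\,T\,2^Te^{T(2^T+1)},\qquad F(m)=(\kappa m)^{b^{T+3}}.\]
If $z\in\Spec(S)$ has an $F$-gap at $m$, then $z^{[m]}$ is the census of an $S$-template of size at most $F(m)$ with $|R|\leq T2^{T+1}$. In particular, $\Spec(S)$ is $F$-closed.
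\end{lemma}
\begin{proof}
Fix an $S$-graph with census $z$. In the estimates we use the fact that the $j$-th iterate of $y\mapsto\alpha y^\beta$ is at most $(\alpha^jy)^{\beta^j}$, for $\alpha,\beta,y\geq1$.

\emph{The kings.} Let $\mu_\gamma\in\Ninf$ be the supremum of the sizes of matchings of color $\gamma$, and let $g(y)=(\kappa y)^b$. By (O1) there is $M\in[m,g^T(m)]$ such that no $\mu_\gamma$ lies in $(M,g(M)]$. Note that $g(M)\leq g^{T+1}(m)\leq F(m)$. Put $\Psi=\{\gamma\mid\mu_\gamma>g(M)\}$, so that $\Psi=\Psi^{-1}$.

Let $K$ consist of the vertices whose label occurs at most $m$ times, together with the endpoints of one maximum matching for each color outside $\Psi$. Then $|K|\leq3TM$, and every edge with both ends outside $K$ has its color in $\Psi$.

\emph{The thresholds.} Put $p=f^T(3TM)$ and $h(y)=p^4f^T(y)$. With $\varepsilon=e^T$ we have
\[3T2^T\leq p\leq(\kappa M)^{3T\varepsilon},\qquad h(y)\leq(\kappa M)^{13T\varepsilon}y^\varepsilon,\qquad h^{2^T}(1)\leq g(M).\]
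For each non-empty $H\subseteq\Gamma$ let
\[\theta(H)=\max_{v\in K}\ \min_{\gamma\in H}\ \deg_v(\gamma),\]
which is $0$ if $K$ is empty. There are fewer than $2^T$ such sets. By (O1) there is $x\geq1$ with $h(x)\leq g(M)$ such that no $\theta(H)$ lies in $(x,h(x)]$. Put $q=f^T(x)$, so that $h(x)=p^4q$.

Using (O1) again, choose for every vertex $v$ a number $m_v$ at which $\deg_v$ has an $f$-gap. We take $m_v\in[x,q]$ if $v\in K$, and $m_v\in[3TM,p]$ otherwise. Let $D_v=\deg_v^{[m_v]}$ and $H_v=\{\gamma\mid D_v(\gamma)=\infty\}$. Then $(\lambda_v,D_v)\in S$. For $v\notin K$ we have $m_v\geq|K|$, and therefore $H_v\subseteq\Psi$.

Draw an arc $u\to v$ whenever $\chi(u,v)\notin H_u$. Out-degrees are at most $Tq$ in $K$ and at most $Tp$ outside $K$. Let $W$ consist of $K$ and the targets of arcs from $K$. Then $|W|\leq2Tpq$.

\emph{The representatives.} Consider the following sets, of which there are at most $2T+T2^T\leq T2^{T+1}$.
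\begin{enumerate}
\item[(i)] For each $\lambda$ with $z(\lambda)>m$, the set of vertices with label $\lambda$. It has more than $F(m)$ members.
\item[(ii)] For each $\gamma\in\Psi$, the set of $u$ such that $\chi(u,v)=\gamma$ for some $v\notin W$. Since $\mu_\gamma>g(M)$, it has more than $g(M)-|W|$ members.
\item[(iii)] For each $H\in\{H_w\mid w\in K\}$ and $\gamma\in H$, a set chosen as follows. We have $\theta(H)>x$, and hence $\theta(H)>h(x)$. Let $w'\in K$ attain $\theta(H)$. Then $H\subseteq H_{w'}$, because $m_{w'}\leq q\leq h(x)$. We take the set of $v$ with $\chi(w',v)=\gamma$, which has more than $h(x)$ members.
\end{enumerate}
Each of these sets has more than $h(x)-|W|$ members.

Call $v\notin K$ \emph{rare} if at most $2Tp+1$ vertices $u\notin K$ have $H_u=H_v$. From each of the sets above, choose a vertex which is not in $W$, is not the target of an arc from $W$, and is not rare. These restrictions exclude at most $(1+Tp)|W|+2^T(2Tp+1)$ vertices. The choice is therefore possible, since
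\[(2+Tp)|W|+2^T(2Tp+1)\leq(6T^2+3T2^T)p^2q\leq2p^3q\leq h(x).\]
Let $R$ be the set of chosen vertices.

\emph{Verification.} Equip $W$ and $R$ with the profiles $(\lambda_v,D_v)$ and the colors of the original graph. Condition (T1) holds because $d_v\leq\deg_v\leq D_v$ and no arc leads from $W$ to $R$. For (T2), let $r,r'\in R$. They are not rare, so (O2) gives distinct $u,u'\notin K$ with $H_u=H_r$, $H_{u'}=H_{r'}$ and no arc between them. Then $\chi(u,u')\in H_r\cap H_{r'}^{-1}$.

Suppose that $v\in(W\cup R)\setminus K$ lacks $\gamma$. Then $\gamma\in H_v$, or $v$ has an edge of color $\gamma$ to a vertex outside $W$. In both cases $\gamma\in\Psi$. Together with (ii) this gives $\Phi=\Psi$. Hence (T3) holds, and so does (T4b) for the members of $W\setminus K$. If $w\in K$ lacks $\gamma$, then $\gamma\in H_w$ by the definition of $W$, and (iii) gives (T4a).

Labels that occur at most $m$ times occur only in $K$, and all other labels occur in $R$ by (i). Thus the census is $z^{[m]}$. The size is at most $h(x)\leq F(m)$. The last claim follows from Lemma \ref{template}.
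\end{proof}

\begin{theorem}\label{upper}
The satisfiability problem for $\cL$ is in $4$-\Nexp.
\end{theorem}
\begin{proof}
Let $f_{a-1}(m)=2m$, and let $f_{k-1}$ be the function $F$ that Lemma \ref{gap} associates with $f_k$. By downward induction, $Z_k$ is $f_k$-closed. Writing $f_k(m)=\kappa_km^{e_k}$, we have
\[\log e_{k-1}\leq2^{O(T)}(1+\log e_k),\qquad\kappa_{k-1}=\kappa_k^{e_{k-1}}.\]
Consequently $\log e_0\leq2^{O(nT)}$ and $\kappa_0\leq2^{e_0^n}$. All the functions $f_k$ are bounded by $f_0$, and
\[N:=f_0^{T+a}(1)\leq\kappa_0^{(T+a)e_0^{T+a}}\leq\exp_4(O(n)).\]

If $Z_0$ contains an accepting vector $z$, then $z$ has an $f_0$-gap at some $m\leq f_0^T(1)$ by (O1), and $z^{[m]}\in Z_0$ is also accepting. The algorithm therefore guesses an accepting vector whose finite entries are at most $f_0^T(1)$, and verifies that it belongs to $Z_0$.

The verification is recursive. It receives $k$ and a vector $z$ whose finite entries are at most $m=f_0^{T+k}(1)$. If $k=a-1$, it accepts. Otherwise it guesses a template of size at most $f_0(m)$ with census $z$, whose labels are $(k+1)$-tables, and checks (T1)--(T4). For each element $x$ of the template it guesses a diagonal table $\delta$, checks that $D_x+\mathbf 1_\delta$ fits $\lambda_x$, and verifies recursively that this vector belongs to $Z_{k+1}$.

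If the procedure accepts, then $z\in Z_k$ by Lemma \ref{template}. Conversely, $z$ has an $f_k$-gap at $m$ and $z^{[m]}=z$. So if $z\in Z_k$, then Lemma \ref{gap} provides a suitable template. There are at most $aN^a$ calls, each taking time polynomial in $N$ and $2^n$. Lemma \ref{graphs} completes the proof.
\end{proof}

\section{Vocabularies of small arity}\label{small}

For small arities we need more precise information about $Z_{a-2}$ and $Z_{a-3}$. We call a quantity \textbf{moderate} if it is bounded by $\exp_2(O(n))$. In particular, $2^{T^{O(1)}}$ is moderate. Put
\[c=(T+1)^2,\qquad\Delta=cT,\qquad\ell=6\Delta^2+1.\]
The first lemma is a version of the small substructure property of \cite{KO}.

\begin{lemma}\label{threshold}
Whether $z\in Z_{a-2}$ depends only on $\min(z,c)$.
\end{lemma}
\begin{proof}
Let $X$ be the set of vertices with label $\lambda$ in an $S_{a-1}$-graph, and suppose that $|X|\geq c$. It suffices to replace $X$ by a set $X'$ of any prescribed size in $[c,\infty]$. Say that $u$ \emph{sees} the color $\chi(u,v)$ at $v$.

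Fix $x_0\in X$. Choose a set $Y$ of at most $T$ vertices outside $X$ at which $x_0$ sees all the colors that it sees outside $X$. Choose $X_1\subseteq X$, of size at most $T^2$, in which each member of $Y$ sees all the colors that it sees in $X$. Let $X'=X_1\cup X_2$, where $X_2$ consists of new vertices with label $\lambda$. Then $|X_2|>T$.

The vertices of $X_1$ keep their edges to the outside, and those of $X_2$ are joined to $Y$ as $x_0$ was. Every other outside vertex is joined to $X_2$ using exactly the colors that it saw in $X$. Finally, let $\gamma_1,\dots,\gamma_j$ be the colors occurring inside $X$. Identify $X'$ with a cyclic group, of order greater than $2T$, and put $\chi(u,u+i)=\gamma_i$ for $1\leq i\leq j$. The remaining pairs in $X'$ receive any of these colors.

Each outside vertex sees the same colors as before. Each vertex of $X'$ sees all the colors that some vertex of $X$ saw, and only colors that were seen by vertices of $X$. Since membership in $S_{a-1}$ is only a matter of fitting, the result is an $S_{a-1}$-graph.
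\end{proof}

Now let $a\geq3$. By Lemma \ref{threshold}, whether $(\lambda,d)\in S_{a-2}$ depends only on $\lambda$ and $\min(d,c)$. It can be decided in moderate time by searching through the graphs with at most $cT$ vertices. We next describe $Z_{a-3}$ by linear equations, adapting the method used for two-variable logic with counting \cite{PH05,PH10} (see also \cite{KT,BLT}). For our purposes it matters that there are at most $T$ equations.

\begin{definition}
A \textbf{base} consists of a finite graph on a set $W$, a subset $K\subseteq W$, and vectors $t_w,i_w,o_w\leq c$ supported in $\Gamma$ for each $w\in W$. We require that $(\lambda_w,t_w)\in S_{a-2}$, and that $i_w=o_w=0$ for $w\in K$. Let $L_w=\{\gamma\mid t_w(\gamma)=c\}$, and let $d^K_w$ count the colors of the edges from $w$ to $K$. We further require the following.
\begin{enumerate}
\item[(B1)] $t_w=\min(\deg_w,c)$ for $w\in K$, and $t_w=\min(d_w^K+i_w+o_w,c)$ for $w\notin K$.
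\item[(B2)] $L_u\cap L_v^{-1}\neq\varnothing$ for all $u,v\in W\setminus K$.
\item[(B3)] If $i_w(\gamma)>0$ for some $w$, then this holds for at least $\ell$ vertices. If $o_w(\gamma)>0$ for some $w$, then $\gamma^{-1}\in L_v$ for at least $\ell$ vertices $v\in W\setminus K$.
\end{enumerate}
A vertex $w\notin K$ is \textbf{repeatable} if $\chi(u,w)\in L_u$ for all $u\in K$. A \textbf{solution} is a function $y:W\to\Ninf\setminus\{0\}$, equal to $1$ on the non-repeatable vertices, such that
\begin{equation}\label{flow}
\sum_w y(w)\,i_w(\gamma)=\sum_w y(w)\,i_w(\gamma^{-1})\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Its census is $\sum_wy(w)\mathbf 1_{\lambda_w}$.
\end{definition}

\begin{lemma}\label{base}
The census of every solution of a base belongs to $Z_{a-3}$. Every vector in $Z_{a-3}$ arises in this way from a base of moderate size.
\end{lemma}
\begin{proof}
Given a solution $y$, replace each $w\notin K$ by $y(w)$ copies, joined to $K$ as $w$ is. The truncated degrees of the vertices in $K$ do not change. It remains to color the pairs in the set $U$ of copies, which we do in three rounds.

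First give each $u\in U$ exactly $i_u(\gamma)$ half-edges of color $\gamma$. For one pair $\{\gamma,\gamma^{-1}\}$ at a time, we join the half-edges of color $\gamma$ to those of color $\gamma^{-1}$, so that all the edges of this round form a simple graph. Its degree is at most $\Delta$. By (\ref{flow}) there are equally many half-edges of the two colors. If there are infinitely many, we enumerate them and join them greedily, since only finitely many partners are forbidden at each step.

If there are finitely many, take a partial pairing of maximum size. Suppose that $u$ has a free half-edge of color $\gamma$, and hence that some $v$ has one of color $\gamma^{-1}$. At most $6\Delta^2$ vertices lie within distance two of $u$ or $v$. By (B3), some vertex $u'$ farther away has a half-edge of color $\gamma$. If this half-edge is free, join it to $v$. If it belongs to an edge $(u',v')$, replace that edge by $(u,v')$ and $(u',v)$. In both cases the graph remains simple and the pairing grows, a contradiction.

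For the second round, use (B3) to choose pairwise disjoint sets $X_{\gamma,j}\subseteq U$, where $j\in\mathbb Z/3\mathbb Z$ and $\gamma$ occurs in some $o_w$. Each consists of $2\Delta$ vertices $v$ with $\gamma^{-1}\in L_v$. Partition $U$ into $U_0,U_1,U_2$ with $X_{\gamma,j}\subseteq U_j$. Every $u\in U_j$ sends $o_u(\gamma)$ edges of color $\gamma$ to vertices of $X_{\gamma,j+1}$ to which it was not joined in the first round. No pair is used twice.

In the third round, each remaining pair $(u,v)$ receives a color from $L_u\cap L_v^{-1}$. Now $\deg_u$ is at least $d_u^K+i_u+o_u$, and exceeds it only in colors from $L_u$. By (B1) we have an $S_{a-2}$-graph.

Conversely, take an $S_{a-2}$-graph. Put $t_v=\min(\deg_v,c)$, and let each $v$ \emph{mark} $t_v(\gamma)$ of its edges of color $\gamma$. The edges that $v$ does not mark have colors in $L_v$. Initially, let $K$ consist of those $v$ for which at most $2\Delta+1$ vertices $u$ have $L_u=L_v$. By (O2), applied to the marks, this ensures (B2).

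The \emph{kind} of an ordered pair consists of its color and the information on which of its ends mark it. There are at most $4T$ kinds. As long as some kind occurs outside $K$ but has no matching of size $\ell$ there, add to $K$ the endpoints of a maximal such matching. Each step eliminates a kind, so in the end $|K|\leq2^T(2\Delta+1)+8T\ell$.

For $v\notin K$, consider the edges from $v$ to vertices outside $K$. Let $i_v$ count those marked by both ends, and $o_v$ those marked only by $v$. Let $W_0$ consist of $K$, the other ends of the edges marked by members of $K$, and the endpoints of a matching of size $\ell$ outside $K$ for each kind that occurs there. Put $y=1$ on $W_0$. Group the vertices outside $W_0$ according to $(\lambda_v,i_v)$, which gives at most $T(c+1)^T$ groups. Obtain $W$ by adding one vertex $w$ from each group, and let $y(w)$ be the size of the group.

The added vertices are repeatable. Condition (B1) holds because all marked edges are counted, and (B3) holds because of the matchings. Both sides of (\ref{flow}) count the doubly marked edges of color $\gamma$ outside $K$. Finally, $W$ has moderate size and the census is unchanged.
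\end{proof}

It follows that membership of a vector in $Z_{a-3}$ can be verified in moderate nondeterministic time, provided that its finite entries have moderately many binary digits. We guess a base and the set of $w$ with $y(w)=\infty$. What remains is a system of linear constraints over $\mathbb N$, and solvability of such systems is in \textsc{NP}. In the same way we can verify that $Z_{a-3}$ contains a vector with a prescribed support, with or without the requirement that its entries be finite. For $a=3$, Lemma \ref{graphs} now gives the following.

\begin{theorem}\label{upperthree}
Satisfiability and finite satisfiability for $\cL_3$ are in $2$-\Nexp.
\end{theorem}

For arity four we need two further consequences of Lemma \ref{base}. We use a theorem of Eisenbrand and Shmonin \cite{ES}: a non-negative integer combination of vectors in $\{0,\dots,c\}^d$ is also such a combination of at most $2d\log_2(4dc)$ of those vectors.

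\begin{lemma}\label{linear}
\begin{enumerate}
\item There is a moderate $\kappa\geq2$ such that $Z_{a-3}$ is $f$-closed for $f(m)=\kappa m$.
\item $Z_{a-3}$ is a union of moderately many classes such that any $z,z'$ in the same class have the same infinite entries and satisfy $(z+z')/2\in Z_{a-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a base of moderate size, let $\mathbf b=\sum_w(\mathbf 1_{\lambda_w},i_w)$, and let $P$ be any set of pairs $(\mathbf 1_{\lambda_w},i_w)$ with $w$ repeatable. Let $Z(\mathbf b,P)$ consist of the vectors $z$ for which there are coefficients $y_{\mathbf p}\in\Ninf$ and a vector $j$ with
\[(z,j)=\mathbf b+\sum_{\mathbf p\in P}y_{\mathbf p}\mathbf p,\qquad j(\gamma)=j(\gamma^{-1})\text{ for all }\gamma.\]
By Lemma \ref{base}, $Z_{a-3}$ is the union of these sets. At most $2T$ infinite coefficients are needed, one for each infinite coordinate. Applying the quoted theorem to the finite coefficients, we see that sets $P$ of size at most $\rho=T^{O(1)}$ suffice. This leaves moderately many pairs $(\mathbf b,P)$.

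For the second claim, classify $z$ by such a pair and by whether each coefficient is even, odd or infinite. Within a class the coefficients can be averaged.

For the first claim, take a moderate $\beta$ with $\beta\geq\|\mathbf b\|_\infty+\rho c$ for all our vectors $\mathbf b$, and put $\kappa=\beta^{\rho+1}$. Let $z$ have no entry in $(m,\kappa m]$. By (O1) there is $x\in[m,\beta^\rho m]$ such that no coefficient lies in $(x,\beta x]$. A coordinate of $(z,j)$ exceeds $\beta x$ iff a coefficient greater than $x$ contributes to it. Making these coefficients infinite therefore gives $(z^{[\beta x]},j^{[\beta x]})$. The condition on $j$ is preserved, and $z^{[\beta x]}=z^{[m]}$.
\end{proof}

Templates for $\cL_4$ can still be too large to write down. We compress them by a parity and averaging argument of the kind used in \cite{GR}, together with the following instance of the classical Euler tour method for balancing colorings.

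\begin{lemma}\label{balance}
Let $u,v$ be distinct vertices of a finite graph. The edges can be recolored so that $|\deg_u(\gamma)-\deg_v(\gamma)|\leq1$ for all $\gamma$, without changing $\deg_u+\deg_v$ or the degrees of the other vertices.
\end{lemma}
\begin{proof}
Form a multigraph on $\Gamma$ with an edge $\{\chi(u,w),\chi(v,w)\}$ for each $w\neq u,v$, and one more edge $\{\chi(u,v),\chi(v,u)\}$. Every finite multigraph has an orientation in which the in-degree and out-degree of each vertex differ by at most one. For each edge of such an orientation, give the color at its tail to $u$ and the color at its head to $v$.
\end{proof}

\begin{theorem}\label{upperfour}
The satisfiability problem for $\cL_4$ is in $2$-\Nexp.
\end{theorem}
\begin{proof}
Let $a=4$. By Lemma \ref{linear}, we can apply Lemma \ref{gap} to $S_1$ with $e=1$ and a moderate $\kappa$. The exponent of $F$ is then $2^{O(T^2)}$, so $F^{T+1}(1)$ has moderately many digits. By (O1) and Lemmas \ref{graphs}, \ref{template} and \ref{gap}, the term $\cT$ is satisfiable iff there is an $S_1$-template with accepting census, size at most $F^{T+1}(1)$ and $|R|\leq T2^{T+1}$.

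For each $(\lambda,D)\in S_1$, fix a witnessing table $\delta$ and a class from Lemma \ref{linear} that contains $D+\mathbf 1_\delta$. The \emph{sort} of $w\in W$ consists of $\lambda_w$, the table and the class fixed for $(\lambda_w,D_w)$, the support of $D_w$, the set of colors that $w$ lacks, and $d_w$ modulo $2$. There are moderately many sorts.

Suppose that $u,v$ have the same sort but $(d_u,D_u)\neq(d_v,D_v)$. Apply Lemma \ref{balance} inside $W$. By parity, this replaces both $d_u$ and $d_v$ by their average. Replace also $D_u$ and $D_v$ by their average. The new profiles belong to $S_1$ by Lemma \ref{linear}, and the inequalities $d_x\leq D_x$ still hold. The sets $H_x$, the lacked colors and the edges to $R$ are unchanged. Thus we have a template with the same census and no greater size. The sum of the squares of the finite entries of all $d_w$ and $D_w$ has decreased, so this process terminates.

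We may therefore assume that $W$ is divided into moderately many non-empty groups $W_i$, on each of which $(\lambda_w,d_w,D_w)$ has a constant value $(\lambda_i,d_i,D_i)$. The algorithm guesses these values, the sizes $n_i=|W_i|$, and $R$ with its profiles, writing all numbers in binary. It also guesses the numbers $\nu_{ij}(\gamma)$ and $\nu_{ir}(\gamma)$ of ordered pairs of color $\gamma$ in $W_i\times W_j$ and in $W_i\times\{r\}$. It checks that
\begin{gather*}
\nu_{ij}(\gamma)=\nu_{ji}(\gamma^{-1}),\qquad\sum_j\nu_{ij}(\gamma)=n_id_i(\gamma),\qquad\sum_\gamma\nu_{ir}(\gamma)=n_i,\\
\sum_\gamma\nu_{ii}(\gamma)=n_i(n_i-1),\qquad\sum_\gamma\nu_{ij}(\gamma)=n_in_j\quad(i\neq j).
\end{gather*}
Since $d_r(\gamma^{-1})=\sum_i\nu_{ir}(\gamma)$, the census and conditions (T1)--(T4) can be read off from these data. The algorithm checks the conditions and that the census is accepting. It also verifies that all profiles belong to $S_1$, using the procedure described after Lemma \ref{base}. All this takes moderate time.

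It remains to see that data passing these checks yield a template. Color the pairs in any way that agrees with the numbers $\nu$. This is possible because no color is its own inverse. The average over $W_i$ of the degree into $W$ is then $d_i$. As long as two vertices of one group differ by at least two in some color, apply Lemma \ref{balance} to them inside $W$. The sum of the squared degrees decreases, and the averages are preserved. In the end the degrees within a group differ by at most one in each color. Their average is an integer, so they all equal $d_i$.
\end{proof}

\section{Undecidability and lower bounds}

For the reductions it is convenient to use variables. A \textbf{context} is a sequence of distinct variables. We define inductively when a formula \textbf{lives in} a context.
\begin{enumerate}
\item $R(\ol x)$ lives in $\ol x$, the formula $y=z$ lives in $\ol xyz$, and $\top$ lives in the empty context.
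\item Boolean combinations of formulas living in $\ol x$ live in $\ol x$.
\item A formula living in $\ol x$ also lives in $\ol xy$, and one living in $\ol xyz$ also lives in $\ol xzy$.
\item If $\varphi$ lives in $\ol xy$, then $\exists y\,\varphi$ and $\forall y\,\varphi$ live in $\ol x$.
\end{enumerate}
The \textbf{width} of a formula, given with such a derivation, is the length of the longest context used. The third rule corresponds to padding and swap, and $y=z$ corresponds to $E$ applied to a padded $\top$. By Lemma \ref{padding}, to prove a lower bound for $\cL_a$ it suffices to construct sentences of width at most $a$ that live in the empty context.

If a quantifier-free $\varphi(\ol x,y)$ lives in $\ol xy$, then both $\varphi(\ol x,y)$ and $\varphi(\ol x,z)$ live in $\ol xyz$. Hence $\exists^{\leq1}y\,\varphi$ and $\exists^{=1}y\,\varphi$ can be written with width $|\ol x|+2$. We extend this to equations between cardinalities. Let $\#\ol y\,\varphi$ be the number of tuples $\ol y$ that satisfy $\varphi$. We allow $\ol y$ to be empty, which gives the constant $1$ when $\varphi$ is $\top$.

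\begin{lemma}\label{count}
Consider an equation $\sum_i\#\ol y_i\,\varphi_i=\sum_j\#\ol z_j\,\psi_j$, where the formulas are quantifier-free and live in contexts $\ol x\,\ol y_i$ and $\ol x\,\ol z_j$ of length at most $k$. There is a polynomial-size formula $\eta$ of width at most $k+2$, which lives in $\ol x$ and uses fresh symbols, such that:
\begin{enumerate}
\item wherever $\eta$ holds, the equation holds;
\item every model $\mathfrak A$ has an expansion in which $\eta$ holds at all tuples where the equation holds with both sides at most $|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first treat an equation $\#u\,U(\ol x,u)=\#\ol y\,\varphi$, by induction on the length of $\ol y$. If $\ol y$ is empty, we use $(\varphi\to\exists^{=1}u\,U)\land(\neg\varphi\to\neg\exists u\,U)$. If $\ol y=y\ol y'$, we take a fresh symbol $V$ and use the conjunction of
\begin{gather*}
\forall y\forall u\,(V(\ol x,y,u)\to U(\ol x,u)),\qquad\forall u\,(U(\ol x,u)\to\exists^{=1}y\,V(\ol x,y,u)),\\
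\forall y\,\bigl(\#u\,V(\ol x,y,u)=\#\ol y'\varphi\bigr).
\end{gather*}
The first two conjuncts have width at most $|\ol x|+3\leq k+2$. The last is given by the induction hypothesis in the context $\ol xy$. They say that $V$ partitions $U$ into sets of the right sizes, which implies the equation. Conversely, given a bijection from $U$ to the tuples satisfying $\varphi$, let $V(\ol x,y,u)$ hold when the image of $u$ begins with $y$. These choices are independent for different values of $\ol x$.

In the general case, introduce a fresh set $U_i(\ol x,u)$ or $U'_j(\ol x,u)$ of the right size for each summand. State that the sets $U_i$ are pairwise disjoint, that the sets $U'_j$ are pairwise disjoint, and that the two unions coincide.
\end{proof}

We write the equation itself in place of $\eta$. Equations will occur only positively, and each occurrence has its own fresh symbols.

\begin{theorem}\label{finite}
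The finite satisfiability problem for $\cL_4$ is $\Sigma^0_1$-hard.
\end{theorem}
\begin{proof}
Solvability over $\mathbb N$ of finite systems of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_k$ and $\xi_i\xi_j=\xi_k$ is $\Sigma^0_1$-complete \cite{Mat}. Take a unary symbol $P_i$ for each unknown, and translate these equations into
\begin{gather*}
\#y\,P_i(y)=1,\qquad\#y\,P_i(y)+\#y\,P_j(y)=\#y\,P_k(y),\\
\#yz\,(P_i(y)\land P_j(z))=\#y\,P_k(y).
\end{gather*}
By Lemma \ref{count} the conjunction has width at most four. A finite model gives a solution, and a solution gives a model on every sufficiently large finite domain.
\end{proof}

The remaining reductions use tilings. A \textbf{framed tiling} of a square is a tiling in which adjacent tiles have matching edges, and an edge is white iff it lies on the boundary. We use the standard encoding of computations by tiles \cite{vEB} in the following form. For a fixed nondeterministic Turing machine, one can compute from an input $w$, in polynomial time, a set of tiles with two properties. If some finite square has a framed tiling, then $w$ is accepted. If $w$ is accepted in $t$ steps, then every square of side at least $c_0(t+|w|+1)$ has a framed tiling, where $c_0$ is a constant.

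Let $n\geq1$ now be a parameter given in unary, and let $B=2^{2^n}$. We need two tools, both of width three and of size polynomial in $n$.

The first is a set of exactly $B$ elements, obtained as in \cite{GOR97} from the leaves of a binary tree. Unary symbols assign to each node a level in $\{0,\dots,2^n\}$, written in binary. We state that there is exactly one node on level $0$, that each node before the last level has exactly one left and one right child, which are distinct and lie on the next level, and that each node on a positive level has exactly one parent.

The second tool lets each element store numbers below $B$. We use $n$ binary symbols to assign a position $\pi(x,y)<2^n$ to each pair, and require
\[\forall x\forall y\exists z\ \ \pi(x,z)\equiv\pi(x,y)+1\pmod{2^n}.\]
Then every position occurs for every $x$. A \textbf{register} is a binary symbol $X$ satisfying
\[\forall x\forall y\forall z\,\bigl(\pi(x,y)=\pi(x,z)\to(X(x,y)\leftrightarrow X(x,z))\bigr).\]
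It gives each $x$ a value $X[x]<B$, whose bit in position $\pi(x,y)$ is $X(x,y)$. On a domain with at least $2^n$ elements, all assignments of values can be realized. The conditions $X[x]=0$ and $X[x]=B-1$ are expressed by $\forall y\,\neg X(x,y)$ and $\forall y\,X(x,y)$. We let $X'$ denote a register with $X'[x]\equiv X[x]+1\pmod B$ for all $x$, which is expressed by
\[\forall x\forall y\,\bigl((X'(x,y)\leftrightarrow\neg X(x,y))\leftrightarrow\forall z\,(\pi(x,z)<\pi(x,y)\to X(x,z))\bigr).\]

We can also use $X[x]\neq Y[y]$ positively in the context $xy$, by letting the pair name a position where the values differ. Take fresh binary symbols that encode a position $\pi'(x,y)$ and a bit $Q(x,y)$, and write
\begin{align*}
&\forall z\,\bigl(\pi(x,z)=\pi'(x,y)\to(X(x,z)\leftrightarrow Q(x,y))\bigr)\\
{}\land{}&\forall z\,\bigl(\pi(y,z)=\pi'(x,y)\to(Y(y,z)\leftrightarrow\neg Q(x,y))\bigr).
\end{align*}
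The two matrices live in $xyz$ and $yxz$. The formula implies $X[x]\neq Y[y]$, and the fresh symbols can be interpreted so that it holds for all such pairs.

\begin{theorem}\label{lowerthree}
Satisfiability and finite satisfiability for $\cL_3$ are $2$-\Nexp-hard.
\end{theorem}
\begin{proof}
Use the first tool, with $n+1$ in place of $n$, to obtain a set $G$ of $B^2$ elements. Take registers $X,Y$ and require that distinct $x,y\in G$ satisfy $X[x]\neq X[y]\lor Y[x]\neq Y[y]$. This identifies $G$ with the square of side $B$. Unary symbols assign a tile to each element of $G$. The condition on white edges is expressed by the tests for $0$ and $B-1$. For horizontal matching we require, for all $x,y\in G$,
\[X'[x]\neq X[y]\ \lor\ Y[x]\neq Y[y]\ \lor\ \text{the right edge of $x$ matches the left edge of $y$}.\]
Vertical matching is similar. The wrap-around is harmless, since the boundary is white. The resulting sentence has width three. Any model gives a framed tiling of side $B=\exp_2(n)$, and any such tiling gives a finite model.
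\end{proof}

At width five we can square a cardinality relative to an element. We use this to build a much larger finite set, and then turn it into a grid by counting alone. The latter step rests on two classical facts, whose short proofs we include: the degrees of a tournament determine its number of cyclic triangles, and a staircase-shaped relation is determined by its row and column sums.

\begin{theorem}\label{lowerfive}
The satisfiability problem for $\cL_5$ is $4$-\Nexp-hard.
\end{theorem}
\begin{proof}
Let $N=2^{2^{B-1}}$, so that $N\geq\exp_4(n-1)$. It suffices to construct in polynomial time a sentence of width five which is satisfiable iff the square of side $N$ has a framed tiling.

\emph{A set of size $N$.} Take a set $K$ of $B$ elements and a register $X$, and require $X[x]\neq X[y]$ for distinct $x,y\in K$. Then both $X$ and $X'$ take every value exactly once on $K$. Take a unary symbol $U$ and binary symbols $L,L'$. We require that $L\subseteq K\times U$ and
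\[\forall y\,\exists^{\leq1}x\,L(x,y),\qquad\forall x\forall y\,\bigl(K(x)\land U(y)\to L(x,y)\lor X[x]\neq X[y]\bigr).\]
The second sentence links each $y\in U$ to the element of $K$ with the same value, and the first excludes other links. So for $x\in K$ and $y\in U$ we have $L(x,y)$ iff $X[x]=X[y]$. In the same way we arrange that $L'(x,y)$ iff $X'[x]=X[y]$. For $x\in K$ we now require
\begin{align*}
X[x]=0\ &\to\ \#y\,L(x,y)=1+1,\\
\neg(X[x]=B-1)\ &\to\ \#y\,L'(x,y)=\#yz\,(L(x,y)\land L(x,z)).
\end{align*}
By Lemma \ref{count} this has width five. By induction on $i<B$, exactly $2^{2^i}$ elements of $U$ have value $i$. Let the unary symbol $P$ hold of those with value $B-1$. Then $|P|=N$.

\emph{A linear order.} Using Lemma \ref{count}, introduce a set $G$ with $|G|=|P|^2$. Let $\prec$ be a tournament on $G$, and require
\[\#xyz\,(x\prec y\land x\prec z\land y\neq z)=2\cdot\#xyz\,(y\prec x\land x\prec z).\]
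Both formulas live in $xyz$, so the width is five. A transitive triangle contributes $2$ to each side. A cyclic triangle contributes $0$ to the left side and $6$ to the right side. Since $G$ is finite, the equation says that $\prec$ is a linear order. We identify $G$ with $\{0,\dots,N^2-1\}$ accordingly.

\emph{The grid.} For each $d\in\{1,N-1,N\}$, use Lemma \ref{count} to introduce a set $Q_d$ of size $d$, and take a relation $J_d\subseteq G^2$. With a fresh symbol $O_d$, require for $x\in G$ that
\begin{align*}
&\#y\,J_d(x,y)+\#y\,Q_d(y)=\#y\,(x\prec y)\\
{}\lor{}&\bigl(\neg\exists y\,J_d(x,y)\ \land\ \#y\,(x\prec y)+\#y\,O_d(x,y)=\#y\,Q_d(y)\bigr).
\end{align*}
Impose the same condition on the converses of $J_d$ and $\prec$, with another fresh symbol. Together these say that $J_d$ has the same row and column sums as $J_d^*=\{(i,j)\in G^2\mid j-i>d\}$. The quantity
\[\sum_{(i,j)\in J}\bigl(j-i-d-\tfrac12\bigr)\]
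depends only on the row and column sums of $J\subseteq G^2$, and $J^*_d$ is its unique maximizer. Hence $J_d=J^*_d$.

Now $y=x+1$ is defined by $x\prec y\land\neg J_1(x,y)$, and $y=x+N$ by $J_{N-1}(x,y)\land\neg J_N(x,y)$. The bottom row consists of the elements without a $J_{N-1}$-predecessor, and the top row of those without a $J_{N-1}$-successor. The left column is the unique subset of $G$ that meets the bottom row exactly in $0$ and contains $x+N$ iff it contains $x$, whenever both lie in $G$. The right column is obtained symmetrically. The conditions for a framed tiling can now be written with width two.

Every model of the resulting sentence contains a framed tiling of side $N$. Conversely, given such a tiling, interpret all symbols as intended on a sufficiently large finite domain. The auxiliary symbols of the equations can then be interpreted by Lemma \ref{count}.
\end{proof}

\section{Conclusion}

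We have determined the complexity of ordered logic with swap and equality, over arbitrary and over finite models, for every bound $a\geq2$ on the arity. This settles the case left open in \cite{Jaa}. The logic can assert polynomial equations between cardinalities, which makes it undecidable in the finite. Over arbitrary models it can keep cardinalities finite only up to an elementary bound, and this makes it decidable.

Lemma \ref{gap} uses nothing about the permitted degrees except that they are closed under polynomial gaps. It would be interesting to know which other extensions of ordered logic can be handled in the same way.

\end{document}
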